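\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathbf{V}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\Div}{\mathrm{div}}

\title[Monotonicity of principal eigenvalue]
{Monotonicity of principal eigenvalue in the amplitude of an incompressible flow: An integrating factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Lou proved that the principal eigenvalue $\lambda_1(A)$ of $-\Div(a(x)\nabla)+A\V\cdot\nabla+c(x)$, with $\Div\V=0$ and Dirichlet, Robin or Neumann boundary conditions, either is constant or has a positive derivative at every $A>0$. We prove this theorem by integrating one equation against one multiplier. The multiplier is an integrating factor for the advection terms, and the adjoint problem is never used. The same device gives an exact formula for $\lambda_1(A)-\lambda_1(B)$, from which strict monotonicity follows without differentiating in $A$.
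\end{abstract}

\maketitle

\section{\bf Introduction}\label{S1}

A density which diffuses, reacts and is carried by a flow of amplitude $A$ is commonly described by the equation
\[
w_t=\Div(a(x)\nabla w)-A\V\cdot\nabla w+wf(x,w).
\]
Linearization at $w\equiv0$, with $c(x)=-f(x,0)$, leads to the eigenvalue problem
\begin{equation}\label{EP}
\begin{cases}
L_Au:=-\Div(a(x)\nabla u)+A\V\cdot\nabla u+c(x)u=\lambda u &\text{in }\Omega,\\
bu+(1-b)[a(x)\nabla u]\cdot\n=0 &\text{on }\partial\Omega.
\end{cases}
\end{equation}
Small densities grow or decay according to the sign of its principal eigenvalue $\lambda_1(A)$. We write $u_A$ for the positive eigenfunction with $\int_\Omega u_A\dx=1$.

Our hypotheses are those of \cite{LL}. The domain $\Omega\subset\mathbb{R}^N$ is bounded and smooth, with outward unit normal $\n$, and $b\in[0,1]$. For some $\alpha\in(0,1)$, the matrix field $a\in C^{1,\alpha}(\bar\Omega)$ is symmetric and uniformly positive definite, and $c\in C^\alpha(\bar\Omega)$. The flow $\V\in C^1(\bar\Omega)$ satisfies
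\begin{equation}\label{H}
\Div\V=0\ \text{ in }\Omega,\qquad\text{and, if } b<1,\qquad \V\cdot\n=0\ \text{ on }\partial\Omega.
\end{equation}
We abbreviate $|\xi|_a^2=\xi\cdot a(x)\xi$. The set $\mathcal{I}_b$ of first integrals consists of the nonzero $\varphi\in H^1(\Omega)$ (or $H_0^1(\Omega)$, if $b=1$) with $\V\cdot\nabla\varphi=0$ a.e.

Berestycki, Hamel and Nadirashvili \cite{BHN} determined the limit of $\lambda_1(A)$ as $A\to\infty$ in terms of first integrals; see \cite{GGP} for extensions. They asked whether $\lambda_1(A)$ is monotone for $A\ge0$. The answer is the main theorem of Liu and Lou \cite[Theorem 1.1]{LL}.

\begin{theorem}[Liu and Lou]\label{T1}
Under the above hypotheses:

\smallskip
\noindent{\rm(i)} if $u_0\notin\mathcal{I}_b$, then $\lambda_1'(A)>0$ for all $A>0$;

\smallskip
\noindent{\rm(ii)} if $u_0\in\mathcal{I}_b$, then $\lambda_1(A)=\lambda_1(0)$ for all $A>0$.
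\end{theorem}

The proof in \cite{LL} has three stages. One introduces the principal eigenfunction $v_A$ of the adjoint operator $L_A^*=L_{-A}$. One then tests the $A$-derivative of \eqref{EP} with $v_A$, to obtain
\begin{equation}\label{old}
\lambda_1'(A)\int_\Omega u_Av_A\dx=\int_\Omega v_A\V\cdot\nabla u_A\dx.
\end{equation}
Finally, since the right side has no evident sign, one proves a second identity, which equates $2A$ times that integral with $\int_\Omega u_Av_A|\nabla\log(v_A/u_A)|_a^2\dx$. In \cite{LL} this identity comes from the functional $\omega\mapsto\int_\Omega u_Av_A(L_A\omega/\omega)\dx$, and strictness from a calculation of $\lambda_1''(0)$. The functional was carried over to time-periodic operators in \cite{LLPZ}. The shortest version of this argument known to us is that of Liu \cite[Lemma 4.1]{Liu}, written for time-periodic systems. It reaches the second identity directly, with a multiplier of the form $v\log(v/u)$, and keeps the three stages.

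Related ideas appear elsewhere. For nonnegative matrices the analogous monotonicity is Levinger's theorem, whose history is told in \cite{AC}. Rey-Bellet and Spiliopoulos \cite{RS} showed, on closed manifolds, that the Donsker--Varadhan rate function grows quadratically with the amplitude of such a drift. Mazari-Fouquer \cite{M} revisits qualitative properties of principal eigenvalues through effective Hamiltonians.

Our proof has one stage. Put $z=\partial_A\log u_A$, and test the $A$-derivative of \eqref{EP} with $u_Ae^{2Az}$ in place of $v_A$. The advection terms become a divergence and drop out, leaving
\begin{equation}\label{key}
\lambda_1'(A)\int_\Omega u_A^2e^{2Az}\dx=2A\int_\Omega u_A^2e^{2Az}\,|\nabla z|_a^2\dx.
\end{equation}
Both the sign and the case of equality can be read off. The adjoint problem, formula \eqref{old} and the second identity are not needed.

Two different amplitudes can be compared in the same way.

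\begin{theorem}\label{T2}
Let $A\neq B$ be real numbers, and set $\rho=\big(u_A^{A}\,u_B^{-B}\big)^{2/(A-B)}$. Then
\begin{equation}\label{two}
\big[\lambda_1(A)-\lambda_1(B)\big]\int_\Omega\rho\dx=\frac{A+B}{A-B}\int_\Omega\rho\,\Big|\nabla\log\frac{u_A}{u_B}\Big|_a^2\dx.
\end{equation}
In particular, $\lambda_1(A)>\lambda_1(B)$ whenever $A>B\geq0$, unless $u_0\in\mathcal{I}_b$.
\end{theorem}

Dividing by a positive solution, and testing with functions of the quotient, are classical techniques going back to Jacobi and Picone. For $B=0$, formula \eqref{two} is the energy identity behind the bound $\lambda_1(A)\ge\lambda_1(0)$ of \cite{BHN}. What we add is the choice of multiplier. We are not aware of an earlier occurrence of \eqref{key}, or of \eqref{two} for general $A$ and $B$.

Section \ref{S2} records standard facts about $u_A$. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorem \ref{T2}, independently, in Section \ref{S4}. Section \ref{S5} discusses compressible flows.

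\section{\bf Properties of the principal eigenfunction}\label{S2}

The facts in this section are routine, and they also underlie the proof in \cite{LL}. None of them uses \eqref{H}. Let $X$ be the space of functions in $C^{2,\alpha}(\bar\Omega)$ that satisfy the boundary condition in \eqref{EP}.

We take the following from Schauder theory, the Krein--Rutman theorem and Hopf's lemma; see \cite[Chapters 3 and 6]{GT} and \cite{LamLou}. For real $A$ and $\lambda$, the operator $L_A-\lambda:X\to C^\alpha(\bar\Omega)$ is Fredholm of index zero. Exactly one eigenvalue, $\lambda_1(A)$, has an eigenfunction which is positive in $\Omega$. This eigenvalue is algebraically simple, and
\begin{equation}\label{Hopf}
u_A>0\ \text{ on }\bar\Omega\quad\text{if }b<1,\qquad\qquad \nabla u_A\cdot\n<0\ \text{ on }\partial\Omega\quad\text{if }b=1.
\end{equation}

\begin{lemma}\label{L1}
The map $A\mapsto(u_A,\lambda_1(A))\in X\times\mathbb{R}$ is continuously differentiable.
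\end{lemma}

\begin{proof}
Apply the implicit function theorem to the equations $L_Au-\lambda u=0$, $\int_\Omega u\dx=1$. Their linearization in $(u,\lambda)$ is $(\psi,\nu)\mapsto\big((L_A-\lambda_1(A))\psi-\nu u_A,\int_\Omega\psi\dx\big)$. It has index zero and is injective by algebraic simplicity, so it is invertible. By \eqref{Hopf}, the resulting local branch stays positive in $\Omega$, and so consists of principal eigenpairs.
\end{proof}

\begin{lemma}\label{L2}
Let $u=u_A$, $\varphi\in X$ and $z=\varphi/u$. Then $z\in C^1(\bar\Omega)$. The vector field $u^2a\nabla z$ belongs to $C^1(\bar\Omega)$, has zero normal component on $\partial\Omega$, and satisfies
\[
\Div(u^2a\nabla z)=u\,\Div(a\nabla\varphi)-\varphi\,\Div(a\nabla u).
\]
\end{lemma}

\begin{proof}
The statements on the field follow from $u^2a\nabla z=u\,a\nabla\varphi-\varphi\,a\nabla u$, the common boundary condition of $u$ and $\varphi$, and the symmetry of $a$. The regularity of $z$ is clear if $b<1$. If $b=1$, use coordinates $x=y-t\n(y)$, $y\in\partial\Omega$, near the boundary. Then $\varphi/t=\int_0^1(\partial_t\varphi)(y,st)\,\mathrm{d}s$ is $C^1$ up to $t=0$. So is $u/t$, which is positive at $t=0$ by \eqref{Hopf}.
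\end{proof}

\section{\bf Monotonicity of principal eigenvalue}\label{S3}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
If $u_0\in\mathcal{I}_b$, then $L_Au_0=L_0u_0=\lambda_1(0)u_0$ for every $A$. Since $u_0>0$, this gives (ii).

For (i), fix $A>0$ and write $u=u_A$, $u'=\partial_Au_A\in X$ and $z=u'/u$. Differentiating \eqref{EP} in $A$ gives
\[
L_Au'+\V\cdot\nabla u=\lambda_1u'+\lambda_1'u.
\]
Multiply by $u$ and subtract $u'$ times the equation $L_Au=\lambda_1u$. By Lemma \ref{L2},
\begin{equation}\label{z}
-\Div(u^2a\nabla z)+\V\cdot\big(Au^2\nabla z+u\nabla u\big)=\lambda_1'(A)\,u^2.
\end{equation}
The expression paired with $\V$ has the integrating factor $e^{2Az}$:
\[
e^{2Az}\big(Au^2\nabla z+u\nabla u\big)=\tfrac12\nabla\rho,\qquad\text{where }\rho=u^2e^{2Az}\in C^1(\bar\Omega).
\]
We therefore multiply \eqref{z} by $e^{2Az}$ and integrate. The first term is integrated by parts, with no boundary contribution by Lemma \ref{L2}, and we find
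\begin{equation}\label{int}
2A\int_\Omega\rho\,|\nabla z|_a^2\dx+\frac12\int_\Omega\V\cdot\nabla\rho\dx=\lambda_1'(A)\int_\Omega\rho\dx.
\end{equation}
The second integral vanishes, because $\Div\V=0$ and, on $\partial\Omega$, either $\V\cdot\n=0$ or $\rho=0$. This proves \eqref{key}, and hence $\lambda_1'(A)\geq0$.

If $\lambda_1'(A)=0$, then $\nabla z\equiv0$, and \eqref{z} reduces to $\V\cdot\nabla u=0$. Thus $u$ is a positive eigenfunction of $L_0$, so $u_0=u\in\mathcal{I}_b$. This proves (i).
\end{proof}

\section{\bf Comparison of two amplitudes}\label{S4}

This section does not use Lemma \ref{L1}.

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Write $u=u_B$, $w=u_A/u_B$ and $k=(A+B)/(A-B)$, so that $\rho=u^2w^{k+1}$. By Lemma \ref{L2}, both $w$ and $1/w$ lie in $C^1(\bar\Omega)$, so $w>0$ on $\bar\Omega$. Computing $u_BL_Au_A-u_AL_Bu_B$ with the same lemma, we get
\begin{equation}\label{w}
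-\Div(u^2a\nabla w)+\V\cdot\big(Au^2\nabla w+(A-B)wu\nabla u\big)=\big[\lambda_1(A)-\lambda_1(B)\big]u^2w.
\end{equation}
Since $(k+1)(A-B)=2A$, the integrating factor is now $w^k$:
\[
w^k\big(Au^2\nabla w+(A-B)wu\nabla u\big)=\tfrac{A-B}{2}\,\nabla\rho.
\]
Multiply \eqref{w} by $w^k$ and integrate. As before $\int_\Omega\V\cdot\nabla\rho\dx=0$, while the first term gives $k\int_\Omega u^2w^{k-1}|\nabla w|_a^2\dx=k\int_\Omega\rho\,|\nabla\log w|_a^2\dx$. This is \eqref{two}.

If $A>B\geq0$, then $k>0$, so $\lambda_1(A)\geq\lambda_1(B)$. Equality forces $\nabla w\equiv0$, and then \eqref{w} gives $\V\cdot\nabla u=0$. As in Section \ref{S3}, it follows that $u_0=u\in\mathcal{I}_b$.
\end{proof}

\begin{remark}
Taking $B=-A$ in \eqref{two} recovers the symmetry $\lambda_1(-A)=\lambda_1(A)$, which is thus a consequence of the method and not an ingredient.
\end{remark}

\section{\bf Discussions and open questions}\label{S5}

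Liu and Lou \cite[Section 5]{LL} raise the question of monotonicity for more general flows, for which the relation $L_A^*=L_{-A}$ is lost. In our proof, \eqref{H} serves only to discard the second integral in \eqref{int}, and a sign for that integral is enough. This gives a partial answer.

\begin{proposition}\label{P}
Let $b=1$, and replace \eqref{H} by the assumptions $\Div\V\leq0$ and $\Div\V\not\equiv0$ in $\Omega$. Then $\lambda_1'(A)>0$ for all $A\geq0$.
\end{proposition}

\begin{proof}
The derivation of \eqref{int} is valid for every real $A$ and every $\V\in C^1(\bar\Omega)$. Since $\rho>0$ in $\Omega$ and $\rho=0$ on $\partial\Omega$, we have $\int_\Omega\V\cdot\nabla\rho\dx=-\int_\Omega\rho\,\Div\V\dx>0$.
\end{proof}

For $b<1$ the corresponding conditions would be $\Div\V\le0$ in $\Omega$ and $\V\cdot\n\geq0$ on $\partial\Omega$. By the divergence theorem they already imply \eqref{H}, so nothing is gained. We do not know which flows make $\lambda_1(A)$ nondecreasing on $[0,\infty)$ for every potential $c$ under Robin conditions.

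\end{document}
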